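\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ZS}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Br}{\operatorname{Br}}
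\newcommand{\Bil}{\operatorname{Bil}}

\begin{document}

\title[An elementary proof for Stein's square function]
{An elementary proof of the $p\geq3.25$ bound for Stein's square function in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gan, Jing and Wu on Stein's square function in $L^p(\R^3)$, $p\geq 3.25$. The maximal Bochner--Riesz estimate follows in the same range. The proof uses $L^2$ and $L^4$ orthogonality and a greedy removal of bushes and hairbrushes.
\end{abstract}

\maketitle

\section{Introduction}

We work in $\R^3$ throughout. The Bochner--Riesz means of order $\la>0$ of a Schwartz function $f$ are
\[
T_t^\la f(x)=\int_{\R^3}\Big(1-\frac{|\xi|^2}{t^2}\Big)_+^\la\wh f(\xi)e^{ix\cdot\xi}\,d\xi,
\]
and Stein's square function \cite{Ste} is
\[
G^\la f(x)=\Big(\int_0^\infty\Big|\frac{\partial}{\partial t}T_t^\la f(x)\Big|^2\,t\,dt\Big)^{1/2}.
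\]
We give a new proof of the following theorem of Gan, Jing and Wu \cite{GJW}.

\begin{theorem}[Stein's square function]\label{thm-sq}
If $3.25\leq p<\infty$ and $\la>3(\frac12-\frac1p)$, then
\[
\|G^\la f\|_p\leq C_{p,\la}\|f\|_p .
\]
\end{theorem}

\noindent The same argument bounds the maximal operator $T^\la_*f=\sup_{t>0}|T_t^\la f|$.

\begin{theorem}[Maximal Bochner--Riesz]\label{thm-max}
If $3.25\leq p<\infty$ and $\la>1-\frac3p$, then
\[
\|T_*^\la f\|_p\leq C_{p,\la}\|f\|_p .
\]
\end{theorem}

Carbery \cite{Car} settled the planar analogues of both theorems. In $\R^3$, the exponent $10/3$ was reached by Lee \cite{Lee} for $T^\la_*$ and by Lee, Rogers and Seeger \cite{LRS} for $G^\la$. The proof in \cite{GJW} iterates Guth's polynomial partitioning \cite{Guth} for a hierarchy of broad functions, and then runs a second algorithm backwards through the scales. Gan, Oh and Wu \cite{GOW} gave another proof by polynomial partitioning. Recently OpenAI \cite{OA1,OA2} announced a proof of the local smoothing conjecture for the wave equation, which implies both theorems for all $p\geq3$. The argument of \cite{OA2}, explained in \cite{XW}, rests on a conserved tensor in auxiliary variables and on the Dirichlet problem for a quaternionic Monge--Amp\`ere equation.

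Our aim is a simple proof, not a larger range. The only results we quote are Plancherel's theorem, the Littlewood--Paley inequalities, the Hardy--Littlewood maximal theorem and Marcinkiewicz interpolation. In particular, we do not use the multilinear Kakeya inequality, and we prove the one decoupling inequality that we need.

\medskip

The closest earlier work is that of Wang and Wu \cite{WW}, whose strategy we follow. They combine the refined decoupling theorem of \cite{GIOW} (also found by Du and Zhang) with two-ends incidence estimates. They observe that the bush of Bourgain \cite{Bou} and the hairbrush of Wolff \cite{Wol95} then give the restriction estimate for $p>3.2$, and they reach $22/7$ with a Furstenberg set estimate. See \cite{GWX} for the Bochner--Riesz operator. Several other ideas are borrowed. Our density is a variant of the wave packet density of Gan, He, Li and Wu \cite{GHLW}, which goes back to \cite{GWZ}. The induction on tubes related to cubes is due to Wolff \cite{Wol01} and Tao \cite{Tao}. Section \ref{sec-bil} adapts to vector-valued functions the proof by Demeter and Wu \cite[Section 2]{DW}, itself inspired by \cite{FSWW}, of the three-dimensional decoupling theorem of Bourgain and Demeter \cite{BD}.

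What we add is an arrangement of these ideas that handles all the spheres $|\xi|=t$ at once, with no dyadic pigeonholing, no broad norms and no parabolic rescaling. It depends on two devices. One is the form \eqref{intro-L4} of refined decoupling, which can be iterated by Cauchy--Schwarz alone (for a different weighted formulation, see \cite{CLPY}). The other is Lemma \ref{lem-ends}, a two-ends estimate that involves only the tubes and not the level sets of the function.

\medskip

Here is an outline. The problem reduces to a function $F=\sum_\theta F_\theta$ with values in $L^2([1,2],dt)$, whose $t$-component has frequencies within $O(1/R)$ of the sphere of radius $t$. The sum runs over $R^{-1/2}$-caps of directions. Put $\cE=\sum_\theta\|F_\theta\|_2^2$. For $|f|\leq1$ we must show that $\int|F|^{13/4}\lesssim R^{1/4+\e}\cE$. Let $\rho$ be a smooth majorant of $\sum_\theta|F_\theta|^2$, which we think of as a weighted sum of $R^{1/2}\times R^{1/2}\times R$ tubes. We prove
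\begin{equation}\label{intro-L4}
\int\frac{|F|^4}{\rho}\lesssim R^\e\cE .
\end{equation}
H\"older's inequality and local $L^2$ orthogonality then give
\[
\int|F|^{13/4}\leq\Big(\int\frac{|F|^4}{\rho}\Big)^{5/8}\Big(\int|F|^2\rho^{5/3}\Big)^{3/8}
\lesssim R^\e\cE^{5/8}\Big(\int\rho^{8/3}\Big)^{3/8}.
\]
So we would like $\int\rho^{8/3}\lesssim R^{2/3+\e}\cE$. This fails when all the tubes pass through one point. It becomes true once we delete from each tube two suitable balls of radius $R/K$, where $K$ is a large constant. Indeed, up to factors $R^\e$, removing the heavy bushes gives $\rho\lesssim R^{1/2}$, and removing the heavy hairbrushes gives $\int\rho^2\lesssim R^{1/3}\cE$. The deleted parts form the same problem at scale $R/K$, and we treat them by induction.

\medskip

\noindent{\bf Organization of the paper.} Sections \ref{sec-prelim} and \ref{sec-second} reduce both theorems to Theorem \ref{thm-main}. Section \ref{sec-wp} sets up wave packets and Section \ref{sec-ends} proves the geometric lemma. Section \ref{sec-end} deduces Theorem \ref{thm-main} from \eqref{intro-L4}, which is proved in Sections \ref{sec-L4} and \ref{sec-bil}.

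\medskip

\noindent{\bf Notations.}

\noindent$\bullet$ $B_r$ is the ball of radius $r$ about the origin. A box is a rectangular box of any orientation. For a box $P$, $c_P$ is its center and $CP$ is its concentric dilate.

\noindent$\bullet$ All ellipsoids $U$ are centered at the origin. We write $|\cdot|_U$ for the norm with unit ball $U$, $U^*$ for the polar ellipsoid, and $\om_U(x)=(1+|x|_U)^{-4}$.

\noindent$\bullet$ $H=L^2([1,2],dt)$. For $F\in L^2(\R^3;H)$, $|F(x)|$ is the norm of $F(x,\cdot)$ in $H$. Conditions on $\wh F(\cdot,t)$ are imposed for almost every $t$.

\noindent$\bullet$ Implicit constants may depend on $p$, $\la$, $\e$, and on the orders of weights and widths of families defined below. They never depend on $R$. They depend on $K,M,L,\Ga$ only when a subscript says so.

\medskip

\noindent{\bf Some numbers.}

\noindent$\bullet$ $R\geq4$ is a power of $4$, and $\de=R^{-1/2}$.

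\noindent$\bullet$ $\e>0$ is arbitrarily small, and $\be=\e/6$.

\noindent$\bullet$ $K,M,L,\Ga$ are large constants, independent of $R$, that set the steps of the inductions in Sections \ref{sec-end}--\ref{sec-bil}.

\section{Preliminaries and a first reduction}\label{sec-prelim}

\subsection{Weighted $L^2$ estimates}

\begin{definition}
A function $w\geq0$ is a \emph{$U$-weight of order $N$} if
\[
w(x+y)\leq(1+|y|_U)^Nw(x)\qquad\text{for all }x,y\in\R^3 .
\]
\end{definition}

A weight is either positive or identically zero. Translates of $\om_U$ are $U$-weights of order $4$. Sums of $U$-weights of order $N$ have order $N$. Products and real powers of positive $U$-weights are $U$-weights. If $U'\subset CU$ with $C\geq1$, then a $U$-weight of order $N$ is a $U'$-weight of order $CN$.

Fix a positive radial Schwartz function $\phi$ with $\int\phi=1$ and $\supp\wh\phi\subset B_1$. If $U=A(B_1)$ with $A$ linear, put $\phi_U(x)=|\det A|^{-1}\phi(A^{-1}x)$, so that $\supp\wh{\phi_U}\subset U^*$. For a $U$-weight $w$ and $s\in\{2,4\}$ we have $\phi_U^s*w\sim|U|^{1-s}w$, and hence
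\begin{equation}\label{localize}
\int|F|^sw\sim|U|^{s-1}\int\|\phi_U(\cdot-z)F\|_s^s\,w(z)\,dz .
\end{equation}
For a cube $Q$ of side $r$ put $\psi_Q=\Id_Q*\phi_{B_r}$. Then $0<\psi_Q\leq1$, $\psi_Q\sim1$ on $Q$, and $\supp\wh{\psi_Q}\subset B_{1/r}$. The integral of $\psi_Q$ over any line is $O(r)$.

\begin{lemma}\label{lem-L2}
Let $w$ be a $U$-weight.
\begin{itemize}
\item[(a)] If each $\wh F(\cdot,t)$ is supported in a translate of $CU^*$, then $|F|^2\lesssim_N|U|^{-1}|F|^2*\om_U^N$ for every $N\geq1$.
\item[(b)] If for each $t$ the sets $\supp\wh{F_j}(\cdot,t)+U^*$ have bounded overlap, then $\int|\sum_jF_j|^2w\lesssim\sum_j\int|F_j|^2w$.
\item[(c)] Let $\mathbf m$ be a smooth function on $\R^3$ with values in a Hilbert space. If $|\partial_{y_1}\cdots\partial_{y_k}\mathbf m|\lesssim_k1$ for all $k\geq0$ and $y_i\in U^*$, then $\int|\mathbf m(D)f|^2w\lesssim\int|f|^2w$.
\end{itemize}
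\end{lemma}

\begin{proof}
By a linear change of variables we may take $U=B_1$. For (a), write $F(\cdot,t)$ as its own convolution with a modulate of a fixed Schwartz function, apply Cauchy--Schwarz, and integrate in $t$. Part (b) follows from \eqref{localize} and Plancherel. For (c), let $f_j=f\Id_{j+[0,1)^3}$ for $j\in\mathbb Z^3$. Plancherel and the Leibniz rule give
\[
\int(1+|x-j|)^{k}|\mathbf m(D)f_j|^2\,dx\lesssim_k\|f_j\|_2^2\qquad\text{for every }k .
\]
By Cauchy--Schwarz, $|\mathbf m(D)f(x)|^2\lesssim\sum_j(1+|x-j|)^4|\mathbf m(D)f_j(x)|^2$. Multiply by $w(x)\leq(1+|x-j|)^Nw(j)$ and integrate. The result is $\lesssim\sum_jw(j)\|f_j\|_2^2\sim\int|f|^2w$.
\end{proof}

\subsection{Reduction to one annulus}

Let $\eta$ range over a bounded subset of $C_c^\infty([-1,1])$, and put
\[
S_tf=R^{1/2}\eta\big(R(|D|/t-1)\big)f,\qquad Sf=(S_tf)_{1\leq t\leq2}.
\]
For fixed $\xi$, the multiplier of $S_t$ vanishes unless $t$ lies in a set of measure $O(1/R)$ in $[1,2]$. Hence the $H$-valued multiplier of $S$ satisfies the hypothesis of Lemma \ref{lem-L2}(c) with $U=B_R$. In particular $\|Sf\|_2\lesssim\|f\|_2$.

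\begin{theorem}\label{thm-annulus}
If $13/4\leq p<\infty$ and $\e>0$, then $\|Sf\|_p\lesssim R^{1-3/p+\e}\|f\|_p$.
\end{theorem}

The next step is well known (compare \cite{Car,See}). We include a proof modeled on that of the Burkholder--Rosenthal inequality.

\begin{proposition}[First reduction]
Theorem \ref{thm-annulus} implies Theorems \ref{thm-sq} and \ref{thm-max}.
\end{proposition}

\begin{proof}
We first show that $G_Rf=(\int_0^\infty|S_tf|^2\,dt/t)^{1/2}$ satisfies
\begin{equation}\label{all-t}
\|G_Rf\|_p\lesssim R^{1-3/p+\e}\|f\|_p .
\end{equation}
Put $q=p/2$ and $u_k=\int_{2^k}^{2^{k+1}}|S_tf|^2\,dt/t$. Let $f_k$ be a smooth Littlewood--Paley piece of $f$ with $\wh{f_k}=\wh f$ for $2^{k-1}\leq|\xi|\leq2^{k+2}$. Theorem \ref{thm-annulus} and Lemma \ref{lem-L2}(c), after dilation by $2^k$, give
\[
\int u_k^q\lesssim R^{p-3+\e}\|f_k\|_p^p,\qquad
\int u_kw\lesssim\int|f_k|^2w\quad\text{for every $B_{2^{-k}R}$-weight }w .
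\]
Let $j$ and $k$ run over a finite subset of one residue class modulo $\log_2R$. Put $u=\sum_ku_k$ and $\wt u_k=2^{3k}u_k*\om_{B_{2^{-k}}}$. Then $u_k\lesssim\wt u_k$ by Lemma \ref{lem-L2}(a), and $\|\sum_k\wt u_k\|_q\lesssim\|u\|_q$ by duality and the maximal theorem. Since $j<k$ implies $2^{-j}\geq2^{-k}R$, the function $w_k=(\sum_{j<k}\wt u_j)^{q-1}$ is a $B_{2^{-k}R}$-weight of order $4(q-1)$. Therefore
\begin{align*}
\int u^q&\leq q\sum_k\int u_k\Big(\sum_{j\leq k}u_j\Big)^{q-1}\lesssim\sum_k\int u_k^q+\sum_k\int u_kw_k\\
&\lesssim R^{p-3+\e}\sum_k\|f_k\|_p^p+\int\sum_k|f_k|^2\Big(\sum_j\wt u_j\Big)^{q-1}\\
&\lesssim R^{p-3+\e}\|f\|_p^p+\|f\|_p^2\|u\|_q^{q-1},
\end{align*}
where the last step uses $\|(\sum_k|f_k|^2)^{1/2}\|_p\lesssim\|f\|_p$. Thus $\|u\|_q^{1/2}\lesssim R^{1-3/p+\e}\|f\|_p$. Exhausting each of the $\log_2R$ classes and summing over them gives \eqref{all-t}.

Now use a smooth partition of unity in $1-s$ to write
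\[
(1-s^2)_+^\la=m(s)+\sum_{R=4,16,\dots}R^{-\la}\eta_R\big(R(s-1)\big),\qquad s\geq0,
\]
where $m(|\xi|)\in C_c^\infty(\R^3)$ and the $\eta_R$ are bounded in $C_c^\infty([-1,1])$. We have
\[
t\partial_t\big[\eta_R(R(|\xi|/t-1))\big]=R\,\wt\eta_R(R(|\xi|/t-1)),\qquad \wt\eta_R(s)=-(1+s/R)\eta_R'(s).
\]
Let $G_R$ and $\wt G_R$ correspond to $\eta_R$ and $\wt\eta_R$. The term $m$ contributes a standard Littlewood--Paley function $g(f)$ to $G^\la f$, and at most a multiple of the Hardy--Littlewood maximal function $\mathcal Mf$ to $T_*^\la f$. For the other terms of $T^\la_*f$ we use $\sup_t|h(t)|^2\leq2\int_0^\infty|hh'|\,dt$, valid when $h(0+)=0$. We get
\[
G^\la f\lesssim g(f)+\sum_RR^{1/2-\la}\wt G_Rf,\qquad
T^\la_*f\lesssim\mathcal Mf+\sum_RR^{-\la}(G_Rf\cdot\wt G_Rf)^{1/2}.
\]
By \eqref{all-t}, the two series converge in $L^p$ for $\la>3/2-3/p$ and $\la>1-3/p$ respectively.
\end{proof}

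\section{A second reduction: families of bounded density}\label{sec-second}

The induction needs a substitute for $\|f\|_\infty$ that survives the deletion of wave packets.

For dyadic $d\leq1$, let $\Theta_d$ be the set of nonempty intersections of $\ZS^2$ with half-open dyadic cubes of side $d$. These \emph{caps} have diameter at most $2d$, and $\#\Theta_d\lesssim d^{-2}$. For each $\theta\in\Theta_d$ fix a point $v_\theta\in\theta$. Let $U_\theta$ be the ellipsoid with semi-axes $d^{-1},d^{-1},d^{-2}$, the last one along $v_\theta$.

\begin{definition}
A \emph{family at scale $\de$ of width $a$} is a collection of functions $F_\theta\in L^2(\R^3;H)$, $\theta\in\Theta_\de$, with
\begin{equation}\label{support}
\supp\wh{F_\theta}(\cdot,t)\subset\big\{\xi:\ |\xi-tv_\theta|\leq a\de,\ \ \big||\xi|-t\big|\leq a\de^2\big\}.
\end{equation}
We write $F=\sum_\theta F_\theta$. The \emph{energy} of the family is $\cE=\sum_\theta\|F_\theta\|_2^2$. Its \emph{density} is the least $W$ such that, for all ellipsoids $U$ and all $z\in\R^3$,
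\begin{equation}\label{density}
\sum_{\theta:\,U_\theta\subset U}\int|F_\theta(x)|^2\om_U(x-z)\,dx\leq W^2|U| .
\end{equation}
\end{definition}

Since $|tv+\zeta|^2-t^2=2t\,v\cdot\zeta+|\zeta|^2$ for a unit vector $v$, the set in \eqref{support} may be replaced by $tv_\theta+aU_\theta^*$ at the cost of a bounded change in $a$. So Lemma \ref{lem-L2}(a) and (b) give
\begin{equation}\label{basic}
|F_\theta|\lesssim W,\qquad\int|F|^2w\lesssim\sum_\theta\int|F_\theta|^2w\quad\text{for every $B_{1/\de}$-weight }w .
\end{equation}

\begin{theorem}[The main estimate]\label{thm-main}
For every family at scale $\de=R^{-1/2}$ of width $10$, every cube $Q_0$ of side $R$ and every $\e>0$,
\begin{equation}\label{main}
\int_{Q_0}|F|^{13/4}\lesssim R^{1/4+\e}\,W^{5/4}\,\cE .
\end{equation}
\end{theorem}

\begin{proposition}[Second reduction]
Theorem \ref{thm-main} implies Theorem \ref{thm-annulus}.
\end{proposition}

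\begin{proof}
Let $f\in L^2\cap L^\infty$. Take a smooth partition of unity $\{\varphi_\theta\}_{\theta\in\Theta_\de}$ on $\ZS^2$, with $\varphi_\theta$ supported within $2\de$ of $v_\theta$ and with derivatives of order $k$ of size $O(\de^{-k})$. The functions $F_\theta=\varphi_\theta(D/|D|)Sf$ form a family of width $6$ with $F=Sf$ and $\cE\lesssim\|f\|_2^2$.

Suppose $U_\theta\subset U$ and $y\in U^*$. Then $|y|\leq\de$ and $|y\cdot v_\theta|\leq\de^2$, so $|y\cdot\xi|\lesssim\de^2$ on the set \eqref{support}. Hence derivatives of $\varphi_\theta(\xi/|\xi|)\eta(R(|\xi|/t-1))$ along such vectors $y$ are $O(1)$. For fixed $\xi$, only $O(1)$ caps $\theta$ and a set of $t$ of measure $O(1/R)$ contribute. Thus Lemma \ref{lem-L2}(c) applies to the operator $f\mapsto(F_\theta)_{U_\theta\subset U}$ and the weight $\om_U(\cdot-z)$, and it gives $W\lesssim\|f\|_\infty$.

Tile $\R^3$ by cubes $Q_0$ of side $R$. Each family $(\psi_{Q_0}F_\theta)_\theta$ has width $10$ and density at most $W$. Since $\sum\psi_{Q_0}=1$, the energies of these families add up to at most $\cE$. Sum \eqref{main} over $Q_0$, and use the bound $|Sf|\lesssim R\|f\|_\infty$ from \eqref{basic}. For every $q\geq13/4$ this gives
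\[
\int|Sf|^q\lesssim R^{q-3+\e}\|f\|_\infty^{q-2}\|f\|_2^2 .
\]
In particular $\|S\Id_E\|_q\lesssim R^{1-3/q+\e}|E|^{1/q}$ for all sets $E$ of finite measure. By Marcinkiewicz interpolation \cite[Theorem 1.4.19]{Gra}, a sublinear operator of restricted weak types $(2,2)$ and $(q,q)$ with constants at most $A$ has norm $O_{p,q}(A)$ on $L^p$ for $2<p<q$. Apply this with $q$ slightly larger than $p$.
\end{proof}

\section{Wave packet decomposition}\label{sec-wp}

In this section we fix a family at scale $\de$ of width $10$ with $W\leq1$.

\subsection{Wave packets and their masses}

For $\theta\in\Theta_\de$, let $\T_\theta$ be a tiling of $\R^3$ by translates of a $\de^{-1}\times\de^{-1}\times\de^{-2}$ box with long side along $v_\theta$. Let $\T$ be the disjoint union of the $\T_\theta$. For $T\in\T_\theta$ put
\[
\psi_T=\Id_T*\phi_{U_\theta},\qquad\om_T=\om_{U_\theta}(\cdot-c_T),\qquad m_T=\frac1{|T|}\int|F_\theta|^2\om_T^2 .
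\]
We call $m_T$ the \emph{mass} of $T$. Note that $\sum_{T\in\T_\theta}\psi_T=1$, that $\sum_{T\in\T_\theta}\om_T\lesssim1$, and that $0<\psi_T\lesssim_N\om_T^N$ for all $N$. For a subcollection $\T'\subset\T$ define
\begin{equation}\label{subfamily}
F'_\theta=\sum_{T\in\T'\cap\T_\theta}\psi_TF_\theta,\qquad F'=\sum_\theta F_\theta' .
\end{equation}
Since $\supp\wh{\psi_T}\subset U_\theta^*$, this is a family of width $O(1)$. Also $|F'_\theta|\leq|F_\theta|$.

\begin{lemma}\label{lem-mass}
We have $m_T\lesssim1$ and $\sum_{T\in\T}m_T|T|\lesssim\cE$. For every box $P$,
\begin{equation}\label{packing}
\sum_{T\subset P}m_T|T|\lesssim|P| .
\end{equation}
For every $\T'\subset\T$ and $N\geq1$,
\begin{equation}\label{majorant}
|F'_\theta|^2\leq C_N\sum_{T\in\T'\cap\T_\theta}m_T\om_T^N .
\end{equation}
\end{lemma}

\begin{proof}
The first two bounds follow from $|F_\theta|\lesssim1$ and $\sum_{T\in\T_\theta}\om_T\lesssim1$. Given $P$, choose an ellipsoid $U\supset P-P$ with $|U|\sim|P|$. If $T\in\T_\theta$ lies in $P$, then $U_\theta\subset T-T\subset U$ and $\om_T\lesssim\om_U(\cdot-c_P)$. So the sum of $\om_T^2$ over these $T$ is $\lesssim\om_U(\cdot-c_P)$, and \eqref{packing} follows from \eqref{density}.

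For $T\in\T_\theta$ we have $\om_{U_\theta}(x-y)\om_T(x)\leq\om_T(y)$. Lemma \ref{lem-L2}(a) therefore gives $|F_\theta|^2\lesssim m_T\om_T^{-2}$. Since $|F_\theta'|^2\leq\sum_{T\in\T'\cap\T_\theta}\psi_T|F_\theta|^2$, this proves \eqref{majorant}.
\end{proof}

\subsection{Passing to a smaller scale}

\begin{lemma}\label{lem-smaller}
Let $K$ be a sufficiently large power of $4$, let $R\geq K^2$, and let $Q$ be a cube of side $r=R/K$. For $\T'\subset\T$, the functions
\[
G_\tau=\psi_Q\sum_{\theta\subset\tau}F'_\theta,\qquad\tau\in\Theta_{r^{-1/2}},
\]
form a family at scale $r^{-1/2}$ of width $10$, with energy $\lesssim K^{-1}\sum_{T\in\T'}m_T|T|$ and density $\lesssim K$.
\end{lemma}

\begin{proof}
On the support of $\wh{G_\tau}(\cdot,t)$ we have $|\xi-tv_\tau|\leq C\de+4r^{-1/2}+r^{-1}$ and $||\xi|-t|\leq C\de^2+r^{-1}$. This gives width $10$ when $K$ is large.

Let $w$ be a $U_\theta$-weight of order $4$ for every $\theta\subset\tau$. We claim that
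\begin{equation}\label{gain}
\int|G_\tau|^2w\lesssim\sum_{\theta\subset\tau}\int\psi_Q^2|F'_\theta|^2w\lesssim K^{-1}\sum_{\theta\subset\tau}\int|F'_\theta|^2w .
\end{equation}
The first inequality is Lemma \ref{lem-L2}(b) with $U=B_{1/\de}$, because $1/r\leq\de$. For the second, use $|F_\theta'|^2\lesssim|U_\theta|^{-1}|F'_\theta|^2*\om_{U_\theta}^2$ and $w(x)\om_{U_\theta}(x-y)\leq w(y)$. It remains to note that
\[
\frac1{|U_\theta|}\int\psi_Q^2(x)\,\om_{U_\theta}(x-y)\,dx\lesssim\frac{r\de^{-2}}{\de^{-4}}=K^{-1},
\]
which one sees by integrating first along lines parallel to $v_\theta$.

Taking $w=1$ in \eqref{gain} and using \eqref{majorant} gives the energy bound. For the density, note that $U_\theta\subset CKU_\tau$ when $\theta\subset\tau$, because $R|v_\theta-v_\tau|\leq2Kr^{1/2}$. Given $U$ and $z$, put $U'=CKU$ and $w=\om_{U'}(\cdot-z)\geq\om_U(\cdot-z)$. Sum \eqref{gain} over all $\tau$ with $U_\tau\subset U$. By \eqref{density}, the result is $\lesssim K^{-1}|U'|\sim K^2|U|$.
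\end{proof}

\section{Removing bushes and hairbrushes}\label{sec-ends}

This section is purely geometric. A \emph{tube} here is a $\de\times\de\times1$ box with a mass $m_T\geq0$. The mass of a collection $\cA$ of tubes is $m(\cA)=\sum_{T\in\cA}m_T$.

\begin{lemma}[Two ends]\label{lem-ends}
Let $0<\ka\leq1$. Let $\cT$ be a finite collection of tubes in a ball of radius $10$ such that
\begin{equation}\label{wolff}
m(\{T\in\cT:T\subset P\})\leq\de^{-2}|P|\qquad\text{for every box }P .
\end{equation}
Then there are sets $Z_T$, each with at most two points, with the following property. If $Y_T=\{x\in T:\dist(x,Z_T)\geq\ka\}$ and $\mu=\sum_Tm_T\Id_{Y_T}$, then
\[
\|\mu\|_\infty\lesssim\ka^{-2}\de^{-1},\qquad
\int\mu^2\lesssim\ka^{-1}\de^{-2/3}\log(1/\de)\sum_Tm_T|T| .
\]
\end{lemma}

\begin{proof}
By \eqref{wolff}, $m(\cT)\lesssim\de^{-2}$. We make two independent greedy selections, each of which adds at most one point to $Z_T$. (If $Z_T$ stays empty, then $Y_T=T$.)

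\emph{Bushes.} Suppose that the unselected tubes through some point $z$ have mass at least $\de^{-1}$. Select them, call them a bush with center $z$, and add $z$ to $Z_T$ for each of them. Repeat as long as possible. This produces $O(\de^{-1})$ bushes.

Fix $x$. The tubes that were never selected contribute less than $\de^{-1}$ to $\mu(x)$. A bush with center $z$ contributes nothing if $|x-z|<\ka$. Otherwise its tubes through $x$ lie within $O(\de/\ka)$ of the line through $x$ and $z$, so their mass is $O(\ka^{-2})$ by \eqref{wolff}. This proves the first bound.

\emph{Hairbrushes.} Start again with all of $\cT$ unselected. Suppose that the unselected tubes meeting some $T_0\in\cT$ have mass at least $\de^{-4/3}$. Select them and call them a hairbrush with stem $T_0$. For each of them add a point of $T\cap T_0$, its root, to $Z_T$. Repeat as long as possible. This produces hairbrushes $\cA_1,\dots,\cA_J$ with $J\lesssim\de^{-2/3}$, and a remainder $\cA_0$. Put $\mu_j=\sum_{T\in\cA_j}m_T\Id_{Y_T}$. By Cauchy--Schwarz,
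\begin{equation}\label{CS}
\int\mu^2\leq2\int\mu_0^2+2J\sum_{j=1}^J\int\mu_j^2 .
\end{equation}

We estimate each term as in C\'ordoba \cite{Cor}. For $T\in\cA_j$ and dyadic $\si\in[\de,2]$, let $n(T,\si)$ be the mass of those $T'\in\cA_j$ for which $Y_{T'}$ meets $T$ and $\angle(T,T')\leq\si$. Since $|T\cap T'|\lesssim\de^3/(\de+\angle(T,T'))$,
\begin{equation}\label{cordoba}
\int\mu_j^2\lesssim\sum_{T\in\cA_j}m_T|T|\sum_\si\frac\de\si\,n(T,\si).
\end{equation}
The tubes counted by $n(T,\si)$ lie within $O(\si)$ of the axis of $T$, so $n(T,\si)\lesssim(\si/\de)^2$. If $j=0$, then also $n(T,\si)<\de^{-4/3}$, because the selection has stopped. Hence for $j=0$ the inner sum in \eqref{cordoba} is $O(\de^{-2/3})$.

Now let $j\geq1$, and let $T_0$ be the stem of $\cA_j$. Take a plane $\Pi$ that contains the axis of $T$ and is parallel to the axis of $T_0$. Since $T$ meets $T_0$, both tubes lie within $O(\de)$ of $\Pi$. A tube $T'$ counted by $n(T,\si)$ contains its root, which lies in $T_0$, and a point of $T$ at distance at least $\ka$ from that root. So $T'$ lies within $O(\de/\ka)$ of $\Pi$. All these tubes therefore lie in one box of dimensions $O(\de/\ka)\times O(\si)\times O(1)$, and \eqref{wolff} gives $n(T,\si)\lesssim\si/(\ka\de)$. Hence for $j\geq1$ the inner sum in \eqref{cordoba} is $O(\ka^{-1}\log(1/\de))$. Inserting both estimates in \eqref{CS} proves the second bound.
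\end{proof}

\section{Concluding the proof}\label{sec-end}

We need the following precise form of \eqref{intro-L4}. Its proof occupies the last two sections.

\begin{proposition}[Weighted $L^4$ estimate]\label{prop-L4}
Let $(F_\theta)$ be a family at scale $\de$ of width $a$. Suppose that $|F_\theta|^2\leq\rho_\theta$, where $\rho_\theta$ is a $U_\theta$-weight of order $N$, and put $\rho=\sum_\theta\rho_\theta$. Then for every $\e>0$, with the convention $0/0=0$,
\[
\int\frac{|F|^4}{\rho}\leq C_{a,N,\e}\,\de^{-\e}\,\cE .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $A(R)$ be the least constant such that $\int_{Q_0}|F|^{13/4}\leq A(R)W^{5/4}\cE$ for all families and cubes as in the theorem. By \eqref{basic}, $A(R)\lesssim R^{5/4}$. Let $K$ be a large power of $4$. We will show that
\begin{equation}\label{recursion}
A(R)\leq CK^{1/4}A(R/K)+CK^5R^{1/4+\e}\qquad\text{for }R\geq K^4,
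\end{equation}
with $C$ independent of $K$ and $R$. If we choose $K$ so that $CK^{-\e}\leq1/2$, then $A(R)\lesssim_KR^{1/4+\e}$ follows by induction on $R$, and the theorem is proved.

To prove \eqref{recursion}, normalize $W=1$, put $r=R/K$, and divide $Q_0$ into $K^3$ cubes $Q$ of side $r$.

\smallskip
\emph{Step 1: choosing the ends.} Recall that $\be=\e/6$. For $T\in\T$ let $T^*=R^\be T$, and let $\T_0$ be the finite set of $T$ for which $T^*$ meets $2Q_0$. After dilation by $R^{-1-\be}$, the boxes $T^*$ with $T\in\T_0$ become $\de\times\de\times1$ tubes in a ball of radius $10$. By \eqref{packing}, the masses $cR^{-3\be}m_T$ satisfy \eqref{wolff} for a small constant $c$. Apply Lemma \ref{lem-ends} with $\ka=K^{-1}R^{-\be}$ and undo the dilation. We obtain sets $Z_T$ of at most two points such that
\[
\mu=\sum_{T\in\T_0}m_T\Id_{Y_T},\qquad Y_T=\{x\in T^*:\dist(x,Z_T)\geq r\},
\]
satisfies $\|\mu\|_\infty\lesssim K^2R^{1/2+5\be}$ and $\int\mu^2\lesssim KR^{1/3+8\be}\cE$. Consequently
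\begin{equation}\label{mu}
\int\mu^{8/3}\leq\|\mu\|_\infty^{2/3}\int\mu^2\lesssim K^3R^{2/3+12\be}\cE .
\end{equation}
Write $T\sim Q$ if $T\in\T_0$ and $\dist(Z_T,2Q)<r$. Each $T$ is related in this way to $O(1)$ cubes $Q$. For each $Q$ split $F=F_Q^\sim+F_Q^{\not\sim}$, where the two terms are given by \eqref{subfamily} with $\T'=\{T\sim Q\}$ and $\T'=\{T\not\sim Q\}$.

\smallskip
\emph{Step 2: the related tubes.} By Lemma \ref{lem-smaller}, $\psi_QF_Q^\sim$ is the sum of a family at scale $r^{-1/2}$. The definition of $A(r)$ gives
\begin{equation}\label{related}
\sum_Q\int_Q|F_Q^\sim|^{13/4}\lesssim A(r)K^{5/4}K^{-1}\sum_Q\sum_{T\sim Q}m_T|T|\lesssim K^{1/4}A(r)\,\cE .
\end{equation}

\smallskip
\emph{Step 3: the other tubes.} Fix $Q$, write $F'=F_Q^{\not\sim}$, and take $N=1+1/\be$. Let $\rho_\theta$ be the right side of \eqref{majorant} for $\T'=\{T\not\sim Q\}$. This is a $U_\theta$-weight of order $4N$. Put
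\[
\rho=\sum_\theta\rho_\theta,\qquad\nu=R^{-1}\sum_{T\in\T}m_T\om_T,\qquad\chi(x)=(1+\de\dist(x,Q))^{-8}.
\]
By Lemma \ref{lem-mass}, $\nu\lesssim1$ and $\int\nu\lesssim R^{-1}\cE$, so $\int\nu^{8/3}\lesssim R^{-1}\cE$.

If $T\not\sim Q$ and $x\in T^*\cap2Q$, then $T\in\T_0$ and $x\in Y_T$. Outside $T^*$ we have $\om_T^N\lesssim R^{-1}\om_T$. Hence $\rho\lesssim\mu+\nu$ on $2Q$. Outside $2Q$ we have $\rho\lesssim R\nu$, and also $\chi\lesssim R^{-2}$ because $\de r\geq R^{1/4}$. Since $\rho^{5/3}\chi$ is a $B_{1/\de}$-weight, \eqref{basic} and \eqref{mu} give
\[
\int_Q|F'|^2\rho^{5/3}\lesssim\sum_\theta\int|F'_\theta|^2\rho^{5/3}\chi\leq\int\rho^{8/3}\chi\lesssim\int\mu^{8/3}+\cE\lesssim K^3R^{2/3+12\be}\cE .
\]
Proposition \ref{prop-L4} gives $\int|F'|^4/\rho\lesssim R^\be\cE$. By H\"older's inequality,
\[
\int_Q|F'|^{13/4}\leq\Big(\int\frac{|F'|^4}{\rho}\Big)^{5/8}\Big(\int_Q|F'|^2\rho^{5/3}\Big)^{3/8}\lesssim K^2R^{1/4+6\be}\cE .
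\]
Summing over the $K^3$ cubes $Q$ and adding \eqref{related} proves \eqref{recursion}.
\end{proof}

\section{The weighted $L^4$ estimate}\label{sec-L4}

For a family at scale $\de$ and a set $E\subset\ZS^2$, put
\[
F_E=\sum_{v_\theta\in E}F_\theta,\qquad\La(E)=\sum_{v_\theta\in E}\|F_\theta\|_4^2 .
\]
We deduce Proposition \ref{prop-L4} from the following inequality, proved in Section \ref{sec-bil}.

\begin{proposition}[Decoupling]\label{prop-dec}
Let $(F_\theta)$ be a family at scale $\de$ of width $a$. If $E\subset\ZS^2$ has diameter at most $d$, where $\de\leq d\leq1$, then for every $\e>0$,
\[
\|F_E\|_4^4\leq C_{a,\e}(d/\de)^\e\La(E)^2 .
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop-L4}]
For dyadic $d\geq\de$ and $\tau\in\Theta_d$, put $\rho_\tau=\sum_{\theta\subset\tau}\rho_\theta$. Define
\[
I(d)=\sum_{\tau\in\Theta_d}\int\frac{|F_\tau|^4}{\rho_\tau},
\]
omitting caps with $\rho_\tau\equiv0$ here and below. Let $M$ be a large dyadic number. We claim that
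\begin{equation}\label{step}
I(M\De)\leq CM^\e I(\De)\qquad\text{for dyadic $\De$ with }M\de\leq\De\leq\frac1{2M}.
\end{equation}
Fix $\tau\in\Theta_{M\De}$, and let $\si$ range over the caps of $\Theta_\De$ inside $\tau$. Let $U$ be the ellipsoid with semi-axes $M/\De$, $M/\De$, $\De^{-2}$, the last one along $v_\tau$. Directions in $\tau$ differ by at most $2M\De$, and $M/\De\leq1/\de$. Hence
\[
U_\si\subset CU,\qquad U\subset CU_\theta\qquad(\si,\theta\subset\tau).
\]
By the first inclusion, for each $z$ the functions $G_\si=\phi_U(\cdot-z)F_\si$ form a family at scale $\De$ of width $O(1)$, where we set $G_\si=0$ for caps outside $\tau$. By the second inclusion, $1/\rho_\tau$ and $1/\rho_\si$ are $U$-weights of order $O(N)$. Proposition \ref{prop-dec} and Cauchy--Schwarz give
\[
\|\phi_U(\cdot-z)F_\tau\|_4^4\lesssim M^\e\Big(\sum_\si\|G_\si\|_4^2\Big)^2
\leq M^\e\rho_\tau(z)\sum_\si\frac{\|\phi_U(\cdot-z)F_\si\|_4^4}{\rho_\si(z)} .
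\]
Divide by $\rho_\tau(z)$, integrate in $z$, apply \eqref{localize} on both sides, and sum over $\tau$. This proves \eqref{step}.

Choose $M$ so that $C\leq M^\e$ in \eqref{step}. Let $J$ be the largest integer with $M^J\de\leq1/2$. The triangle inequality gives $\int|F|^4/\rho\lesssim_MI(M^J\de)$, and for $J\geq1$ it also gives $I(M\de)\lesssim_MI(\de)$. Iterating \eqref{step} between these scales yields
\[
\int\frac{|F|^4}{\rho}\lesssim_MM^{2\e J}I(\de)\leq\de^{-2\e}\cE,
\]
since $|F_\theta|^4/\rho_\theta\leq|F_\theta|^2$. As $\e$ is arbitrary, this finishes the proof.
\end{proof}

\section{A bilinear estimate}\label{sec-bil}

We prove Proposition \ref{prop-dec} by the method of \cite[Section 2]{DW}. The scalar theorem cannot be quoted as it stands, because each component of $F$ lives on its own sphere. The orthogonality argument, however, is insensitive to the radius.

Fix the family and a subset of $\ZS^2$ of diameter at most $1$. All sets below consist of points $v_\theta$ of this subset, and we write $F_v=F_\theta$ when $v=v_\theta$. The \emph{$\ell$-pieces} of a set are its nonempty intersections with the half-open cubes of a grid of side $\ell/2$. They have diameter at most $\ell$.

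\subsection{Orthogonality}

Say that the pairs $(v_1,v_1')\in E_1\times E_1$ and $(v_2,v_2')\in E_2\times E_2$ \emph{interact} if
\[
\int\langle F_{v_1},F_{v_1'}\rangle_H\,\overline{\langle F_{v_2},F_{v_2'}\rangle_H}\,dx\neq0 .
\]
Suppose that $E_1$ and $E_2$ are each partitioned into parts. Call two parts $P,P'$ of $E_i$ \emph{linked} if some pair in $P\times P'$ interacts with a pair from the other set. This relation is symmetric. If every part is linked to at most $n$ parts, then
\begin{equation}\label{split}
\int|F_{E_1}|^2|F_{E_2}|^2\leq n^2\sum_{P_1\subset E_1}\sum_{P_2\subset E_2}\int|F_{P_1}|^2|F_{P_2}|^2 .
\end{equation}
To see this, expand both squares, discard the terms that are not linked, and use $2|\langle F_P,F_{P'}\rangle_H|\leq|F_P|^2+|F_{P'}|^2$.

\begin{lemma}\label{lem-chord}
Let $E_1,E_2$ have diameter at most $d$, where $d\geq\de$. Let $c_i\in E_i$, and suppose that $e=c_1-c_2$ satisfies $|e|\geq d$. Put $\hat e=e/|e|$. If $(v_1,v_1')$ and $(v_2,v_2')$ interact, then
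\begin{gather}
|v_1-v_1'|+\de\sim|v_2-v_2'|+\de,\label{length}\\
|(v_i-v_i')\cdot\hat e|\lesssim\frac d{|e|}\,|v_i-v_i'|+\de\qquad(i=1,2).\label{perp}
\end{gather}
\end{lemma}

\begin{proof}
By Fubini and Plancherel, there are $t_1,t_2\in[1,2]$ and points $\xi_i$, $\xi_i'$ of the sets \eqref{support} for $(t_i,v_i)$, $(t_i,v_i')$ such that $\xi_1-\xi_1'=\xi_2-\xi_2'$. Call this difference $\zeta$. Then $\zeta=t_i(v_i-v_i')+O(\de)$, which gives \eqref{length}. Next,
\[
\zeta\cdot(\xi_i+\xi_i')=|\xi_i|^2-|\xi_i'|^2=O(\de^2),\qquad\xi_i+\xi_i'=2t_ic_i+O(d).
\]
So $|\zeta\cdot c_i|\lesssim d|\zeta|+\de^2$ for $i=1,2$. Subtracting gives $|\zeta\cdot e|\lesssim d|\zeta|+\de^2$, and \eqref{perp} follows.
\end{proof}

\subsection{The bilinear induction}

We use constants $1\ll C_0\ll L\ll\Ga$, chosen in this order, with $C_0$ depending only on the width. Let $\Bil(d)$ be the least number such that
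\[
\int|F_{E_1}|^2|F_{E_2}|^2\leq\Bil(d)\,\La(E_1)\La(E_2)
\]
whenever $E_1,E_2$ have diameter at most $d$ and $\dist(E_1,E_2)\geq\Ga d$. For $d\leq\Ga\de$ each $E_i$ has $O(\Ga^3)$ points, so $\Bil(d)\lesssim\Ga^6$.

Let $E$ have diameter at most $d$, and let $I,I'$ denote its $d/L$-pieces, of which there are $O(L^3)$. Call $I,I'$ \emph{far} if $\dist(I,I')\geq C_0d/L$, and put $\Br_E=\max_{I,I'\text{ far}}|F_I||F_{I'}|$. As in \cite{BG}, at each point we have
\begin{equation}\label{broad-narrow}
|F_E|\lesssim\max_I|F_I|\qquad\text{or}\qquad|F_E|^2\lesssim L^9\Br_E .
\end{equation}
Indeed, let $I$ maximize $|F_I|$ at the given point. Only $O(1)$ pieces are not far from $I$. So the first bound holds if $|F_{I'}|\leq L^{-3}|F_I|$ for all $I'$ far from $I$. Otherwise $|F_E|^2\lesssim L^6|F_I|^2\leq L^9\Br_E$.

\begin{lemma}\label{lem-broad}
Let $E$ have diameter at most $d$, where $d\geq\Ga\de$. Then
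\[
\int\Br_E^2\lesssim\Ga^6\,\Bil\Big(\frac d{\Ga L}\Big)\La(E)^2 .
\]
If $E$ lies within $O(d/\Ga)$ of a line, then $\Ga^6$ may be replaced by $L^6$.
\end{lemma}

\begin{proof}
Take far pieces $I,I'$ and divide each into its $d/(\Ga L)$-pieces $P$, $P'$. Then $\dist(P,P')\geq d/L$, so $\int|F_P|^2|F_{P'}|^2\leq\Bil(d/(\Ga L))\La(P)\La(P')$. There are $O(\Ga^3)$ such pieces. Applying \eqref{split} with $n\lesssim\Ga^3$ and summing over $I,I'$ gives the first claim.

Suppose now that $E$ lies within $O(d/\Ga)$ of a line with unit direction $b$. Apply Lemma \ref{lem-chord} to $I,I'$, with $d/L$ in place of $d$. Here $|e|\geq C_0d/L$, so $\hat e=\pm b+O(L/\Ga)$. An interacting pair $(v,v')$ from $I$ or from $I'$ satisfies $v-v'=\pm|v-v'|b+O(d/\Ga)$. Together with \eqref{perp}, this gives
\[
\tfrac12|v-v'|-Cd/\Ga\leq|(v-v')\cdot\hat e|\leq CC_0^{-1}|v-v'|+C\de .
\]
For $C_0$ large we conclude that $|v-v'|\lesssim d/\Ga$. So \eqref{split} now holds with $n\lesssim L^3$.
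\end{proof}

\begin{lemma}\label{lem-rec}
If $d\geq\Ga\de$, then $\Bil(d)\lesssim\Bil(d/L)+L^{24}\Bil\big(d/(\Ga L)\big)$.
\end{lemma}

\begin{proof}
Let $E_1,E_2$ be nonempty sets as in the definition of $\Bil(d)$. With the notation of Lemma \ref{lem-chord}, we have $\Ga d\leq|e|\leq1$. Divide each $E_i$ into strips $s_i$ according to the interval $[jd/\Ga,(j+1)d/\Ga)$, $j\in\mathbb Z$, that contains $v\cdot\hat e$. By \eqref{perp}, each strip is linked to $O(1)$ strips. So \eqref{split} gives
\begin{equation}\label{strips}
\int|F_{E_1}|^2|F_{E_2}|^2\lesssim\sum_{s_1,s_2}\int|F_{s_1}|^2|F_{s_2}|^2 .
\end{equation}
For $v\in E_i$ we have $|(v-c_i)\cdot c_i|=|v-c_i|^2/2\leq d^2\leq d/\Ga$. Also $|c_i\cdot\hat e|=|e|/2\leq1/2$. Thus each strip lies in two transversal slabs of thickness $O(d/\Ga)$, and hence within $O(d/\Ga)$ of a line.

Apply \eqref{broad-narrow} to both strips, and let $I_i$ range over the $d/L$-pieces of $s_i$. Pointwise,
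\[
|F_{s_1}|^2|F_{s_2}|^2\lesssim\sum_{I_1}|F_{I_1}|^2|F_{s_2}|^2+\sum_{I_2}|F_{s_1}|^2|F_{I_2}|^2+L^{18}\Br_{s_1}\Br_{s_2}.
\]
By \eqref{length}, a pair from $s_2$ that interacts with a pair from $I_1$ has $|v_2-v_2'|\lesssim d/L$. So \eqref{split}, with $I_1$ left undivided, gives
\[
\sum_{I_1}\int|F_{I_1}|^2|F_{s_2}|^2\lesssim\sum_{I_1,I_2}\int|F_{I_1}|^2|F_{I_2}|^2\leq\Bil(d/L)\La(s_1)\La(s_2).
\]
The second term is symmetric. By Cauchy--Schwarz and the second part of Lemma \ref{lem-broad}, the integral of the third term is $\lesssim L^{24}\Bil(d/(\Ga L))\La(s_1)\La(s_2)$. Now sum over the strips in \eqref{strips}, using the additivity of $\La$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-dec}]
Let $D(d)$ be the least number such that $\|F_E\|_4^4\leq D(d)\La(E)^2$ for all $E$ of diameter at most $d$. As before, $D(d)\lesssim\Ga^6$ for $d\leq\Ga\de$. By \eqref{broad-narrow} we have $|F_E|^4\lesssim\sum_I|F_I|^4+L^{18}\Br_E^2$, and $\sum_I\La(I)^2\leq\La(E)^2$. So for $d\geq\Ga\de$, Lemmas \ref{lem-broad} and \ref{lem-rec} give
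\begin{align*}
\Bil(d)&\leq C\Bil(d/L)+CL^{24}\Bil\big(d/(\Ga L)\big),\\
D(d)&\leq CD(d/L)+CL^{18}\Ga^6\Bil\big(d/(\Ga L)\big),
\end{align*}
with $C$ depending only on the width. Choose $L$ so that $CL^{-\e}\leq1/2$, and then $\Ga$ so that $CL^{24}\Ga^{-\e}\leq1/2$. Starting from the range $\de/L\leq d\leq\Ga\de$, induction with the first inequality gives $\Bil(d)\lesssim_{L,\Ga}(d/\de)^\e$ for all $d\geq\de/L$. Induction with the second then gives $D(d)\lesssim_{L,\Ga}(d/\de)^\e$.
\end{proof}

\end{document}
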